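# First coalescence among three geodesics: short proofs and an exact formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan, Rassoul-Agha and Seppäläinen proved that, in any stationary compatible family of up-right walks on $\mathbb Z^2$, the first time $T_a$ at which the walk from $a$ meets the walk from $a-e_1$ or from $a-e_2$ has finite mean. We prove this by one application of inclusion–exclusion on a unit square. The argument gives the sharp bound $\mathbb E T_a\le 2$ and an exact formula for the law of $T_a$. We also give a short mass-transport proof of their second theorem, on geodesics at arbitrary spacing when antidiagonal steps are allowed. As a by-product, $\mathbb P(T_a>n)\asymp n^{-5/3}$ for the diagonal geodesics of exponential last-passage percolation.

## 1. Setting and results

Let $\eta=e_1-e_2$, and let the step set $E$ be $\{e_1,e_2\}$ or $\{e_1,e_2,\pm\eta\}$. A vertex $x\in\mathbb Z^2$ has *level* $\ell(x)=x_1+x_2$ and *position* $x_1$. A *forward* step, $e_1$ or $e_2$, raises the level by one and raises the position by one or zero. A *lateral* step $\pm\eta$ keeps the level and changes the position by $\pm1$.

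A *stationary compatible family of walks* is given by a random map $f:\mathbb Z^2\to\mathbb Z^2$ whose field of steps $(f(x)-x)_x$ takes values in $E$ and has a translation-invariant law. The walk from $x$ is
$$X_x=(x,f(x),f^2(x),\dots),$$
which we also regard as a set of vertices. Walks that meet stay together. As in [KRS], put
$$\operatorname{Coal}(x,y)=\ell(z)-\min\{\ell(x),\ell(y)\},$$
where $z$ is the first common vertex of $X_x$ and $X_y$. If there is none, put $\operatorname{Coal}(x,y)=\infty$.

**Theorem 1.** *For any stationary compatible family with $E=\{e_1,e_2\}$, let*
$$T_a=\min\{\operatorname{Coal}(a,a-e_1),\operatorname{Coal}(a,a-e_2)\}.$$
*Then $\mathbb E T_a\le 2$.*

For the second theorem, let $E=\{e_1,e_2,\pm\eta\}$. Give the edges leaving $x$ real weights $\bar\omega_x=(\omega_{x,x+e})_{e\in E}$, and assume the following.

* **(H1)** The vectors $\bar\omega_x$ are i.i.d. For every $M$ we have $\mathbb P(\omega_{0,e_1}>M,\ \omega_{0,e_2}>M)>0$. For some $c\in(0,\infty)$, the lateral weights are almost surely at most $c$.
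* **(H2)** Almost surely, every $X_x$ is an infinite geodesic. That is, it visits infinitely many vertices, and each finite segment has the least weight among paths with steps in $E$ and the same endpoints.
* **(H3)** The family $(X_x)_{\ell(x)\ge0}$ is independent of $(\bar\omega_x)_{\ell(x)<0}$.

An orbit of $f$ that repeats a vertex is finite, so the walks in (H2) are self-avoiding. The last-passage version is obtained by negating the weights.

**Theorem 2.** *For a stationary compatible family satisfying* (H1)–(H3) *and an integer $k\ge1$, let*
$$T_{a,k}=\min\{\operatorname{Coal}(a,a-k\eta),\operatorname{Coal}(a,a+k\eta)\},\qquad
N_{a,k}=\bigl|X_a\setminus(X_{a-k\eta}\cup X_{a+k\eta})\bigr|.$$
*Choose $m$ with $\mathbb P(\omega_{0,e_1}\le m)>0$, and set*
$$p=\mathbb P(\omega_{0,e_1}\le m)\;\mathbb P\bigl(\min\{\omega_{0,e_1},\omega_{0,e_2}\}>m+4kc\bigr)^{2k}>0 .$$
*Then $\mathbb E T_{a,k}\le \mathbb E N_{a,k}\le k/p$.*

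### Previous work

The finiteness of $\mathbb E T_a$ and of $\mathbb E T_{a,k}$ are Theorems 1.1 and 1.2 of Krishnan, Rassoul-Agha and Seppäläinen [KRS]. The hypotheses of those theorems imply ours, and theirs are the only earlier proofs I know of. For independent random walks, the finite mean of the first meeting time of three walkers was already known; see, for example, [SS].

Both proofs in [KRS] refine the lack-of-space argument of Burton–Keane [BK] and Licea–Newman [LN]. They attach to each triple a planar region bounded by walks, and compare two such regions to show that the middle walks stay apart. They then inject the long-lived triples of a large box into its boundary and let the box grow. For Theorem 1 this gives $\mathbb E T_a\le8$.

### What is new

* The proof of Theorem 1 uses no planar regions, ordering of walks, boxes or counting. It compares two opposite corners of one unit square.
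* The proof of Theorem 2 replaces the regions, the box, the spacing of triples and the boundary count by a count at a single vertex. It also bounds the mean of $N_{a,k}$, which includes the lateral steps of the middle walk. The estimate in [KRS] counts only forward steps.
* Section 4 determines the law of $T_a$ in terms of a single pair of walks. It shows that the constant $2$ is sharp and finds the tail exponent $5/3$ in the exponential model.

Several ideas are borrowed. Expressing a three-particle collision probability through two-particle ones is classical for independent Brownian motions [OU, DO]. The barrier in Section 3 is a variant of the one in [KRS]. The mass-transport principle is from [H, BLPS], and Damron and Hanson [DH] used it in place of lack of space to prove almost sure coalescence. Sections 2 and 3 are self-contained and use no result from these papers.

## 2. Proof of Theorem 1

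By stationarity we may take $a=e_1+e_2$, so that $0,e_1,e_2,a$ are the corners of a unit square. Put
$$U=\operatorname{Coal}(e_2,a),\qquad V=\operatorname{Coal}(e_1,a),\qquad D=\operatorname{Coal}(e_1,e_2).$$
Then $T_a=\min(U,V)$. Fix an integer $n\ge1$.

The walk from $0$ steps to $e_1$ or to $e_2$. Hence one of $\operatorname{Coal}(0,e_1)$ and $\operatorname{Coal}(0,e_2)$ equals $1$, and the other equals $D+1$. Opposite sides of the square are translates, so these two variables have the laws of $U$ and $V$ respectively. Therefore
$$\mathbb P(U>n)+\mathbb P(V>n)=\mathbb P(D\ge n).\tag{1}$$

Once $X_{e_1}$ and $X_{e_2}$ have both joined $X_a$, they have joined each other. Since $U,V,D$ are all measured from level $1$, this says that $D\le\max(U,V)$. By inclusion–exclusion and (1),
$$
\begin{aligned}
\mathbb P(T_a>n)&=\mathbb P(U>n)+\mathbb P(V>n)-\mathbb P(\max(U,V)>n)\\
&\le \mathbb P(D\ge n)-\mathbb P(D>n)=\mathbb P(D=n).
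\end{aligned}\tag{2}
$$
Thus $\mathbb E T_a=\sum_{n\ge0}\mathbb P(T_a>n)\le 1+\sum_{n\ge1}\mathbb P(D=n)\le2$. ∎

## 3. Proof of Theorem 2

Write $\langle s,r\rangle$ for the vertex with level $s$ and position $r$. Let $A(b)=\{x:b\in X_x\}$ be the set of vertices whose walks pass through $b$.

**Lemma 3.** *The set $A(b)$ meets every level in an interval, possibly empty or infinite.*

*Proof.* There are no points of $A(b)$ above the level of $b$. A walk that starts on the level of $b$ and reaches $b$ passes through every vertex in between, so the statement holds on that level. We continue downward by induction.

Let $s<\ell(b)$, and let $\psi(r)$ be the position at which the walk from $\langle s,r\rangle$ enters level $s+1$. If this walk never leaves level $s$, then by self-avoidance it runs off to $+\infty$ or $-\infty$, and we give $\psi(r)$ that value.

If $f$ maps one of $\langle s,r\rangle$ and $\langle s,r+1\rangle$ to the other, then $\psi(r)=\psi(r+1)$. Otherwise no walk steps between these two vertices, so $\psi(r)\le r+1\le\psi(r+1)$. Hence $\psi$ is nondecreasing.

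The part of $A(b)$ on level $s$ is the preimage under $\psi$ of its part on level $s+1$. It is therefore an interval. ∎

Let $W_a=\{a+j\eta:|j|<k\}$. Call $a$ *shielded* if no walk enters $W_a$ by a forward step. Say that $a$ *claims* $b$ if $a$ is shielded and
$$b\in X_a\setminus(X_{a-k\eta}\cup X_{a+k\eta}).$$

**Step 1: each vertex has at most $k$ claimants.** Suppose $a$ claims $b$. Then $a\in A(b)$ and $a\pm k\eta\notin A(b)$. By Lemma 3, the part of $A(b)$ on the level of $a$ lies in $W_a$.

A walk to $b$ from below the level of $a$ would enter that level at a point of $A(b)$, hence at a point of $W_a$. Shielding forbids this, so $a$ lies on the lowest level of $A(b)$.

All claimants of $b$ therefore lie on one level, and any two of them, $a$ and $a'$, satisfy $a'\in W_a$. Their positions differ pairwise by less than $k$, so there are at most $k$ of them.

**Step 2: a barrier shields the origin.** Let $F$ be the event that

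* the $e_1$-edge from $\langle-1,-k-1\rangle$ to $\langle0,-k\rangle$ has weight at most $m$, and
* both forward edges out of each $\langle-1,i\rangle$ with $-k\le i<k$ have weight greater than $m+4kc$.

These conditions concern $2k+1$ distinct vertices on level $-1$. So $\mathbb P(F)=p$ by (H1), and $F$ is independent of $N_{0,k}$ by (H3).

On $F$, every forward edge into $W_0$ is one of the heavy edges. Its endpoints are also joined by a path that takes at most $2k$ lateral steps, then the light edge, then at most $2k$ lateral steps. This path has weight at most $m+4kc$, so no geodesic uses the heavy edge. By (H2), the origin is almost surely shielded on $F$.

**Step 3: mass transport.** By Step 2, stationarity and Step 1, in that order,
$$p\,\mathbb E N_{0,k}=\mathbb E[N_{0,k}\mathbf 1_F]\le\sum_{b\in\mathbb Z^2}\mathbb P(0\text{ claims }b)=\sum_{b\in\mathbb Z^2}\mathbb P(-b\text{ claims }0)\le k .$$

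Since $X_0$ is self-avoiding, $N_{0,k}$ is the number of steps it takes to reach $X_{-k\eta}\cup X_{k\eta}$, and is infinite if it never does. Each step raises the level by at most one, so $T_{0,k}\le N_{0,k}$. Stationarity gives the theorem for every $a$. ∎

**Remark.** The requirement in (H2) that an infinite geodesic visit infinitely many vertices is also used in [KRS], where every walk must reach the boundary of the box. It cannot be dropped. Take i.i.d. lateral weights uniform on $\{0,1\}$. Set $f(x)=x-\eta$ if $\omega_{x,x-\eta}=\omega_{x-\eta,x}=0$, and $f(x)=x+\eta$ otherwise. Every walk moves monotonically along its level until it falls into a two-cycle of weight zero, so all its segments have minimal weight. With positive probability $-2\eta$, $0$ and $2\eta$ lie in different cycles, and then $T_{0,2}=\infty$.

## 4. The exact law and the exponent 5/3

This section is not needed for Theorems 1 and 2. We return to $E=\{e_1,e_2\}$ and the notation of Section 2.

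**Proposition 4.** *For every stationary compatible family and every integer $n\ge1$,*
$$\mathbb P(T_a>n)=\mathbb P(D=n).$$
*Hence $\mathbb E T_a=1+\mathbb P(D<\infty)$. In particular, $\mathbb E T_a=2$ whenever the walks coalesce almost surely.*

*Proof.* Each step raises the position by $0$ or $1$, so $f$ preserves the weak order of positions within a level. On level $2$, the vertex $a$ lies weakly between $f(e_2)$ and $f(e_1)$. So $X_a$ stays between $X_{e_2}$ and $X_{e_1}$, and passes through their coalescence point if they have one. Thus $D=\max(U,V)$, and (2) is an equality. Summing over $n$ gives the mean. ∎

The walks coalesce almost surely when, for example, the steps $f(x)-x$ are i.i.d. and uniform on $\{e_1,e_2\}$. So the constant in Theorem 1 is sharp.

Now consider directed last-passage percolation with i.i.d. exponential vertex weights. We use two published facts.

* Almost surely, each vertex has a unique semi-infinite geodesic in direction $(1,1)$ [FP, C]. By uniqueness, these geodesics form a stationary compatible family whose law is invariant under exchanging the coordinates.
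* There are constants $C_1,C_2,R_0>0$ such that, for this family and all $R>R_0$,
$$C_1R^{-2/3}\le\mathbb P(\operatorname{Coal}(-\eta,\eta)>R)\le C_2R^{-2/3}.\tag{3}$$
This is Theorem 2 of Basu, Sarkar and Sly [BSS] with $k=1$.

We write $\asymp$ for two-sided bounds with positive constants independent of $n\ge1$.

**Corollary 5.** *For this family, $\mathbb P(T_a>n)=\mathbb P(D=n)\asymp n^{-5/3}$, and*
$$\frac{\mathbb P(U>n,\ V>n)}{\mathbb P(U>n)\,\mathbb P(V>n)}\asymp n^{-1/3}.$$

In particular, the negative-correlation inequality proposed heuristically in [KRS] holds in this model for all large $n$.

*Proof.* Put $q(n)=\mathbb P(D>n)$ and $t(n)=\mathbb P(D=n)$. By order preservation, $\operatorname{Coal}(-\eta,\eta)$ is the maximum of $\operatorname{Coal}(-\eta,0)$ and $\operatorname{Coal}(0,\eta)$. Each of these has the law of $D$, so
$$q(n)\le\mathbb P(\operatorname{Coal}(-\eta,\eta)>n)\le2q(n).$$
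By (3), there are $\alpha,\beta>0$ with $\alpha n^{-2/3}\le q(n)\le\beta n^{-2/3}$ for all $n\ge1$.

By Proposition 4, $t(n)=\mathbb P(T_a>n)$ is nonincreasing. Hence, for every integer $K\ge2$,
$$(K-1)\,n\,t(Kn)\le q(n)-q(Kn)\le(K-1)\,n\,t(n).$$
Taking $K=2$ gives $t(2n+1)\le t(2n)\le\beta n^{-5/3}$. Taking $K$ with $\beta K^{-2/3}\le\alpha/2$ gives $t(n)\ge \alpha n^{-5/3}/(2K)$. This proves the first assertion.

By (1) and symmetry, $\mathbb P(U>n)=\mathbb P(V>n)=\tfrac12\mathbb P(D\ge n)\asymp n^{-2/3}$. The second assertion follows. ∎

## References

[BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, Group-invariant percolation on graphs, *Geom. Funct. Anal.* 9 (1999), 29–66.

[BK] R. M. Burton, M. Keane, Density and uniqueness in percolation, *Comm. Math. Phys.* 121 (1989), 501–505.

[BSS] R. Basu, S. Sarkar, A. Sly, Coalescence of geodesics in exactly solvable models of last passage percolation, *J. Math. Phys.* 60 (2019), 093301. arXiv:1704.05219.

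[C] D. Coupier, Multiple geodesics with the same direction, *Electron. Commun. Probab.* 16 (2011), 517–527.

[DH] M. Damron, J. Hanson, Busemann functions and infinite geodesics in two-dimensional first-passage percolation, *Comm. Math. Phys.* 325 (2014), 917–963. arXiv:1209.3036.

[DO] Y. Doumerc, N. O'Connell, Exit problems associated with finite reflection groups, *Probab. Theory Related Fields* 132 (2005), 501–538.

[FP] P. A. Ferrari, L. P. R. Pimentel, Competition interfaces and second class particles, *Ann. Probab.* 33 (2005), 1235–1254.

[H] O. Häggström, Infinite clusters in dependent automorphism invariant percolation on trees, *Ann. Probab.* 25 (1997), 1423–1436.

[KRS] A. Krishnan, F. Rassoul-Agha, T. Seppäläinen, First pair coalescence among three geodesics, arXiv:2610.27433 (2026).

[LN] C. Licea, C. M. Newman, Geodesics in two-dimensional first-passage percolation, *Ann. Probab.* 24 (1996), 399–410.

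[OU] N. O'Connell, A. Unwin, Collision times and exit times from cones: a duality, *Stochastic Process. Appl.* 43 (1992), 291–301.

[SS] A. Sturm, J. M. Swart, A particle system with cooperative branching and coalescence, *Ann. Appl. Probab.* 25 (2015), 1616–1649. arXiv:1311.0417.
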